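\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
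\newcommand{\cY}{\mathcal Y}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\dq}{/^{\mathbf L}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\pinf}{{1/p^\infty}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Torsion modules over finite-dimensional perfectoid rings have finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a ring of valuative dimension $d$, with bounded $p$-power torsion, whose $p$-adic completion is perfectoid. We prove that every $p$-power torsion $A$-module has flat dimension at most $2d$, and that this bound is optimal. The result applies to the absolute integral closure of any $d$-dimensional Noetherian domain of mixed characteristic. In characteristic $p$, it says that every perfect ring of valuative dimension $d$ has weak global dimension at most $2d$. Bhatt and Scholze proved this for perfections of finitely generated algebras over a perfect field.

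The proof uses no Noetherian model. We compute the topologically nilpotent functions on a blow-up of a perfectoid ring by base change from a toric variety. In the limit over all blow-ups, torsion modules locally have flat dimension at most one. This gives a bound that depends only on the analytic spreads of ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

Perfect rings of characteristic $p>0$, and their mixed characteristic counterparts the perfectoid rings, are basic tools in the study of singularities. They include the perfection $R_\perf$ of an $\F_p$-algebra and the $p$-adic completion of the absolute integral closure $R^+$ of a domain. Although rarely Noetherian or even coherent, they share some homological properties with regular rings. Aberbach and Hochster showed that the radical of a finitely generated ideal in a perfect ring has finite flat dimension \cite[Theorem 3.1]{AH}. Bhatt and Scholze showed that if $R$ is a $d$-dimensional algebra of finite type over a perfect field, then $R_\perf$ has finite global dimension, and \emph{every} $R_\perf$-module has flat dimension at most $2d$ \cite[Proposition 11.31, Remark 11.33]{BS17}.

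The first of these results has been carried over to mixed characteristic; see \cite{Asg10}, \cite[Lemma 3.7]{BIM} and \cite{AI}. To our knowledge the second has not, and the finiteness of the flat dimension of $R^+/\mathfrak a$, for an arbitrary ideal $\mathfrak a$ containing $p$, has remained open. We settle this problem, and at the same time remove the finite type hypothesis in characteristic $p$.

For a ring $A$, let $\ell_p(A)$ be the supremum of the analytic spreads of the finitely generated proper ideals containing a power of $p$ in the local rings of $A$. It is at most the valuative dimension $\dim_v A$. In particular, $\ell_p(A)\le d$ if $A$ is integral over a Noetherian ring of dimension $d$.

\begin{theorem}[Theorem \ref{thm:main}, Lemma \ref{lem:valdim}, Example \ref{ex:sharp}]\label{thm:intro}
Let $A$ be a ring with bounded $p$-power torsion whose $p$-adic completion is perfectoid. Then every $p$-power torsion $A$-module $M$ satisfies
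\[
\fd_A M\ \le\ 2\,\ell_p(A)\ \le\ 2\dim_v A .
\]
For every $d\ge1$, there are such $A$ and $M$ with $\dim_vA=d$ and $\fd_AM=2d$. The ring $A$ can be chosen to be perfect, or to be $p$-torsion free.
\end{theorem}

The number $\ell_p$ is unchanged by $p$-adic completion, so the first inequality remains useful for complete rings of infinite Krull dimension. For instance, it applies to finite-dimensional affinoid perfectoid spaces (Example \ref{ex:affinoid}). For absolute integral closures we can use all primes $p$ at once:

\begin{corollary}\label{cor:plus}
Let $R$ be a Noetherian domain of dimension $d<\infty$. Every $R^+$-module that is torsion as an abelian group has flat dimension at most $2d$. For arbitrary $R^+$-modules $M$ and $N$, the group $\Tor_i^{R^+}(M,N)$ is a $\Q$-vector space when $i\ge 2d+2$. If $\dim (R\otimes\Q)\le1$, then $R^+$ has weak global dimension at most $2d$.
\end{corollary}

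Thus the absolute integral closures of $\Z[t]$ and $\Z_p[[t]]$ have weak global dimension at most $4$. We make no claim about the rational Tor groups when $R\otimes\Q$ has larger dimension. In characteristic $p$ the torsion hypothesis is vacuous, and we obtain the following.

\begin{corollary}\label{cor:perfect}
Let $R$ be an $\F_p$-algebra of valuative dimension $d<\infty$.
\begin{enumerate}
\item If $R$ is perfect, or more generally if its Frobenius is flat, then $\wdim R\le 2d$.
\item If $R$ is Noetherian, then $\gldim R_\perf\le 2d+1$.
\end{enumerate}
\end{corollary}

Part (a) is a non-Noetherian form of Kunz's theorem that flatness of Frobenius implies regularity. For algebras of finite type, the bound in (b) and its optimality are due to Gabber, and are recorded without proof in \cite[\S 11]{BS17}. Asgharzadeh proved the finiteness of flat dimensions over $R^+$ for complete local domains of characteristic $p$ \cite[Theorem 1.1]{AsgPerfect}. For Noetherian local $R$, he recently bounded $\gldim R_\perf$ by the embedding dimension plus one \cite[Theorem 8.1]{Asg26}. All these results start from a Noetherian ring of characteristic $p$. In the setting of almost mathematics, Kim deduces a form of weak regularity from a bound on the Tor-amplitude of the completed diagonal \cite[\S 4.4]{Kim}.

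The main step towards Theorem \ref{thm:intro} is an estimate that holds after tensoring with a radical ideal.

\begin{theorem}[Theorem \ref{thm:almost}]
Let $A$ be a local perfectoid ring with $1\le \ell_p(A)<\infty$, and let $I$ be a finitely generated proper ideal containing a power of $p$. If $M$ and $N$ are $A$-modules and $M$ is $I$-power torsion, then
\[
H_i\bigl(\sqrt I\Lt_A M\Lt_A N\bigr)=0\qquad\text{for } i\ge 2\,\ell_p(A).
\]
\end{theorem}

To see where the bound comes from, write $\ell=\ell_p(A)$. The ideal $\sqrt I$ is the cohomology of the sheaf of topologically nilpotent functions on a suitable blow-up. This sheaf does not change under finite modifications along the exceptional divisor. Hence it can be computed from a reduction of the ideal being blown up, and its stalks have flat dimension at most $\ell-1$ over $A$. Each of $M$ and $N$ therefore contributes $\ell-1$, and the local rings of the Riemann--Zariski space contribute one more. The use of a reduction to obtain a short Koszul complex on a blow-up is familiar from the work of Lipman and Teissier on the Brian\c con--Skoda theorem \cite{LT}.

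\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects what we need on supports, perfectoid rings and analytic spread.
\item In Section \ref{sec:blowups} we compute the sheaf of topologically nilpotent functions on a blow-up.
\item In Section \ref{sec:proof} we prove the main theorem and its corollaries, and show that the bounds are attained.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions on complexes and supports}

Rings are commutative, $p$ is a fixed prime, and $q$ ranges over the powers of $p$. Complexes are indexed homologically, and $\sup K=\sup\{i\mid H_i(K)\neq0\}$. We write $K\dq a$ for the cone of multiplication by $a$ on $K$, and $K\dq(a,b)$ for the iterated cone.

Let $I=(a_1,\dots,a_s)$ be an ideal of a ring $A$. A complex is \emph{$I$-power torsion} if each homology class is killed by a power of $I$. We set
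\[
\RG_IK=\bigotimes_{i=1}^s\bigl(A\to A[1/a_i]\bigr)\otimes_AK,
\]
with $A$ in degree $0$. This complex is $I$-power torsion, and $\sup\RG_IK\le\sup K$. The map $\RG_IK\to K$ is an isomorphism when $K$ is $I$-power torsion. Consequently $E\Lt_A\RG_IK\simeq E\Lt_AK$ for all $K$ whenever $E$ is $I$-power torsion. If $\sup K\le n$, then $H_n(\RG_IK)$ is the $I$-power torsion submodule of $H_n(K)$.

The next observation goes back to \cite{AH}; see also \cite[Lemma 3.2]{BIM}.

\begin{lemma}[Ideals of roots]\label{lem:roots}
Let $D$ be a reduced ring, and let $x\in D$ have a compatible system of roots $x^{1/q}$. The ideal $(x^\pinf)$ is the colimit of copies of $D$ along multiplication by $x^{1/q-1/pq}$, and $x$ acts injectively on it. In particular this ideal is flat, and
\[
D/(x^\pinf)\Lt_DD'\simeq D'/(x^\pinf)
\]
for every reduced $D$-algebra $D'$.
\end{lemma}
\begin{proof}
Map the $q$-th copy of $D$ to the ideal by $1\mapsto x^{1/q}$. If $x^{1/q}a=0$, then $x^{1/pq}a$ is nilpotent, hence zero, so $a$ dies at the next stage. This gives the description as a colimit, and the final assertions follow by applying it to $D$ and $D'$. An element of $(x^\pinf)$ killed by $x$ is nilpotent, hence zero.
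\end{proof}

\subsection{Perfectoid rings}\label{ss:perfd}

We use perfectoid rings in the sense of \cite[Definition 3.5]{BMS}. They are $p$-adically complete, and those of characteristic $p$ are exactly the perfect rings. A perfectoid ring $A$ has the form $W(A^\flat)/(\xi)$, where $A^\flat$ is perfect and $\xi$ is a nonzerodivisor. For $u\in A^\flat$, let $u^\sharp\in A$ be the image of the Teichm\"uller lift $[u]$. We call elements of the form $x=u^\sharp$ \emph{perfect}. For such an element we always fix $u$, and put $x^{1/q}=(u^{1/q})^\sharp$.

We need the following standard facts; see \cite[\S 3]{BMS}, \cite[\S 3]{BIM} and \cite[\S 2.1]{CS}. In the first three, $A$ is perfectoid.
\begin{itemize}
\item[(P1)] The ring $A$ is reduced. In particular it has bounded $p$-power torsion.
\item[(P2)] Let $\pi\in A^\flat$ be the reduction of $\xi$ modulo $p$. The multiplicative map $u\mapsto u^\sharp$ induces a ring isomorphism $A^\flat/\pi\cong A/p$. The element $\varpi=(\pi^{1/p})^\sharp$ satisfies $\varpi^pA=pA$.
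\item[(P3)] The $p$-adic completion of a localization of $A$ is perfectoid. So is the $p$-adic completion of $A/(x_1^\pinf,\dots,x_r^\pinf)$, for perfect elements $x_i$.
\item[(P4)] Suppose that a $p$-torsion free ring $D$ contains a $p$-th root $p^{1/p}$ of $p$, and that the $p$-th power map $D/p^{1/p}\to D/p$ is bijective. Then the $p$-adic completion of $D$ is perfectoid. This applies to absolutely integrally closed domains of characteristic $0$.
\item[(P5)] For maps $D_1\leftarrow D_0\to D_2$ of perfect rings, $D_1\Lt_{D_0}D_2$ is a perfect ring concentrated in degree $0$ \cite[Lemma 3.16]{BS17}.
\end{itemize}
We note two consequences. Raising a congruence modulo $p$ to the $q$-th power, (P2) gives
\begin{equation}\label{eq:sum}
\Bigl(\sum_j u_j\Bigr)^\sharp\equiv\Bigl(\sum_j (u_j^{1/q})^\sharp\Bigr)^q \pmod{pqA}.
\end{equation}
Next, suppose that $x_1,\dots,x_r$ are perfect and generate an ideal containing a power of $p$. Then $A/(x_1^\pinf,\dots,x_r^\pinf)$ is already $p$-adically complete, so (P3) and (P1) give
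\begin{equation}\label{eq:radical}
\sqrt{(x_1,\dots,x_r)}=(x_1^\pinf,\dots,x_r^\pinf).
\end{equation}

\subsection{Analytic spread and valuative dimension}

An ideal will be called \emph{admissible} if it is finitely generated and contains a power of $p$. We write $\overline J$ for the integral closure of an ideal $J$. Recall that $J_0\subseteq J$ is a \emph{reduction} of $J$ if $J^{n+1}=J_0J^n$ for some $n$. For finitely generated ideals this is equivalent to $J\subseteq\overline{J_0}$.

\begin{definition}[Analytic spread]
The \emph{analytic spread} of a finitely generated proper ideal $J$ in a local ring $(A,\m)$ is the Krull dimension $\ell(J)$ of $\bigoplus_{n\ge0}J^n/\m J^n$. For any ring $A$, we let $\ell_p(A)\in\{0,1,\dots,\infty\}$ be the supremum of $\ell(J)$ over all primes $\p\ni p$ and all admissible ideals $J\subseteq\p A_\p$.
\end{definition}

The \emph{valuative dimension} $\dim_vA$ is the supremum of the Krull dimensions of the rings lying between $A/\mathfrak q$ and its fraction field, for $\mathfrak q\in\Spec A$. It equals the Krull dimension for Noetherian rings. It does not increase under localization or passage to a quotient, and is unchanged by integral extensions. See \cite{Jaffard} and \cite[\S 2.3]{EHIK}.

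\begin{lemma}\label{lem:valdim}
Every ring $A$ satisfies $\ell_p(A)\le\dim_vA$.
\end{lemma}
\begin{proof}
We may assume that $A$ is local. Let $J\subseteq\m$ be finitely generated with $e=\ell(J)\ge1$. The closed fibre of the blow-up of $J$ has dimension $e-1$. So some chart $B=A[J/a]\subseteq A[1/a]$, with $a\in J$, has a chain of primes $\mathfrak P_1\subsetneq\dots\subsetneq\mathfrak P_e$ containing $\m B$. These primes contain $a$. A minimal prime $\mathfrak P_0\subseteq\mathfrak P_1$ does not, because $a$ is a nonzerodivisor in $B$. Thus $B/\mathfrak P_0$ has dimension at least $e$, and it lies between the image of $A$ and the fraction field of that image.
\end{proof}

\begin{lemma}[Localizing and completing]\label{lem:complete}
Let $A$ have bounded $p$-power torsion and perfectoid $p$-adic completion. Let $\p\ni p$ be a prime, and let $A'$ be the $p$-adic completion of $A_\p$.
\begin{enumerate}
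\item The ring $A'$ is local and perfectoid, and its proper admissible ideals have analytic spread at most $\ell_p(A)$.
\item The $p$-power torsion modules over $A_\p$ and over $A'$ are the same. For two such modules, $M\Lt_{A_\p}N\simeq M\Lt_{A'}N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A'/p^n=A_\p/p^n$ for all $n$. Hence $A'$ is local, and it is perfectoid by (P3) applied to the completion of $A$. Each admissible ideal of $A'$ is extended from an admissible ideal $J$ of $A_\p$. The two have the same analytic spread, since $J^n/\p J^n$ can be computed modulo a power of $p$. This proves (a) and the first claim of (b).

As the torsion is bounded, $A'$ is also the derived $p$-completion of $A_\p$. So $p$ acts invertibly on the cone of $A_\p\to A'$, and $M\simeq M\Lt_{A_\p}A'$. Now apply $-\Lt_{A'}N$.
\end{proof}

\section{Blow-ups of perfectoid rings}\label{sec:blowups}

Throughout this section, $(A,\m)$ is a local perfectoid ring. In particular $p\in\m$.

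\subsection{Reductions generated by perfect elements}

The following is a variant of the approximation lemma of perfectoid geometry, \emph{cf.}\ \cite[Corollary 6.7]{Scholze} and \cite[\S 2.3]{CS}. It is trivial in characteristic $p$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $J$ be an admissible ideal and let $a\in J$. There is a perfect element $b$ with $a-b\in p\overline J$.
\end{lemma}
\begin{proof}
We first prove the following statement for an admissible ideal $J'$ generated by finitely many perfect elements $y_j=u_j^\sharp$.
\begin{itemize}
\item[$(*)$] For $a\in J'$, there are perfect elements $b\in A$ and $w_1,\dots,w_s\in\overline{J'}$ with $a-b\in p\,(w_1,\dots,w_s)$.
\end{itemize}
Write $a=\sum c_jy_j$, and choose $v_j\in A^\flat$ with $c_j\equiv v_j^\sharp$ modulo $p$. Put $z_j=(v_ju_j)^\sharp\in J'$ and $b=(\sum v_ju_j)^\sharp$. Choose a power $q$ of $p$ that lies in $J'$. Using \eqref{eq:sum}, we get
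\[
a\equiv\sum_j z_j\qquad\text{and}\qquad b\equiv\Bigl(\sum_j z_j^{1/q}\Bigr)^q\pmod{pJ'}.
\]
The difference of the right-hand sides is $p$ times an integer combination of monomials $w$ of degree $q$ in the $z_j^{1/q}$. Each such $w$ is perfect and satisfies $w^q\in J'^q$. These monomials, together with the $y_j$, are the required $w_i$.

Next we construct ideals $J_m$, each generated by finitely many perfect elements, such that
\[
J\subseteq J_m\subseteq\overline{J+p^mA}.
\]
Take $J_0=A$. Given $J_m$, apply $(*)$ with $J'=J_m$ to each member of a finite generating set of $J$. Let $J_{m+1}$ be generated by all the resulting elements $b$ and $\varpi^pw_i$. Then
\[
J\subseteq J_{m+1}\subseteq J+p\overline{J_m}\subseteq\overline{J+p^{m+1}A}.
\]
Once $p^m\in J$, we have $\overline{J_m}=\overline J$. The lemma then follows from $(*)$ for $J'=J_m$.
\end{proof}

\begin{corollary}[Perfect reductions]\label{cor:reduction}
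Let $J\subseteq\m$ be admissible, and let $r\ge\max(1,\ell(J))$. There are $m\ge1$ and an admissible ideal $J'$, with $J^m\subseteq J'\subseteq\overline{J^m}$, such that $J'$ has a reduction generated by $r$ perfect elements.
\end{corollary}
\begin{proof}
We begin with the argument of Northcott and Rees \cite{NR}. By graded Noether normalization, $\bigoplus J^n/\m J^n$ is finite over the subalgebra generated by $r$ homogeneous elements of a common degree $m\geq 1$. Lift them to $a_1,\dots,a_r\in J^m$. By Nakayama's lemma, these lifts generate a reduction of $J^m$.

Lemma \ref{lem:approx} lets us write $a_i=x_i+pe_i$, with $x_i$ perfect and $e_i\in\overline{J^m}$. Put $J'=J^m+(e_1,\dots,e_r)$. It contains the $x_i$, and $(a_1,\dots,a_r)$ is a reduction of it. So for some $n$,
\[
J'^{\,n+1}=(a_1,\dots,a_r)J'^{\,n}\subseteq(x_1,\dots,x_r)J'^{\,n}+pJ'^{\,n+1}.
\]
Nakayama's lemma shows that $(x_1,\dots,x_r)$ is a reduction of $J'$.
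\end{proof}

\subsection{The toric model}

\begin{construction}\label{con:toric}
Fix $r\ge1$ and let $P=\Z[T_1^\pinf,\dots,T_r^\pinf]$. For $S\subseteq\{1,\dots,r\}$, let $N_S$ be the $P$-module with $\Z$-basis
\[
\Bigl\{\,T^a\ \Bigm|\ a\in\Z[1/p]^r,\quad \sum_j a_j>0,\quad a_j\ge0\text{ for } j\notin S\,\Bigr\}.
\]
We write $N_i$ for $N_{\{i\}}$. Thus $N_1$ is the ideal $(T_1^\pinf)$ of the ring
\[
P_1=\Z\bigl[T_1^\pinf,(T_2/T_1)^\pinf,\dots,(T_r/T_1)^\pinf\bigr].
\]
For $i\in S$, the module $N_S$ is obtained from $N_i$ by inverting $T_j/T_i$ for all $j\in S$.
\end{construction}

\begin{lemma}\label{lem:toric}
We have $\fd_PN_S\le r-1$ for $S\ne\emptyset$, and the \v Cech complex
\[
0\to N_\emptyset\to\bigoplus_{|S|=1}N_S\to\bigoplus_{|S|=2}N_S\to\dots\to N_{\{1,\dots,r\}}\to0
\]
is exact.
\end{lemma}
\begin{proof}
The ring $P_1$ is the colimit over $q$ of the rings
\[
P[U_2,\dots,U_r]\big/\bigl(T_1^{1/q}U_j-T_j^{1/q}\ :\ 2\le j\le r\bigr).
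\]
The displayed relations form a regular sequence. Indeed, they are part of a coordinate system of $\Z[T_1^{1/q},\dots,T_r^{1/q},U_2,\dots,U_r]$, over which $P[U_2,\dots,U_r]$ is free. Koszul complexes now give $\fd_PP_1\le r-1$. If $1\in S$, then $N_S$ is flat over $P_1$. The first claim follows by symmetry.

The \v Cech complex is graded by the exponents $a$ with $\sum a_j>0$. For such an $a$, the set $E=\{j\mid a_j<0\}$ is a proper subset of $\{1,\dots,r\}$. The part of degree $a$ is $\bigoplus_{S\supseteq E}\Z$. Up to shift and signs, this is the augmented cochain complex of the simplex on the complement of $E$, which is exact.
\end{proof}

\subsection{Topologically nilpotent functions on a blow-up}

Let $x$ be a nonzerodivisor in a ring $B$, and let $\widetilde B$ be the integral closure of $B$ in $B[1/x]$. We put
\[
B^{\circ\circ}=\{z\in B[1/x]\mid z^n\in xB\text{ for some } n\ge1\}.
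\]
For $w\in\widetilde B$, the ring $B[w]$ is a finite $B$-module, so $x^cB[w]\subseteq B$ for some $c$. It follows that $B^{\circ\circ}$ is the radical of the ideal $x\widetilde B$ of $\widetilde B$, and that each $z\in B^{\circ\circ}$ satisfies $z^n\in xB$ for all large $n$. In particular, $B^{\circ\circ}$ is a $B$-module, it commutes with localization, and it depends on $x$ only through $\sqrt{xB}$. It is also unchanged when $B$ is replaced by an integral extension inside $B[1/x]$.

\begin{proposition}[The affine charts]\label{prop:chart}
Let $x_1,\dots,x_r\in A$ be perfect elements generating an admissible ideal. Regard $A$ as a $P$-algebra via $T_i^{1/q}\mapsto x_i^{1/q}$. Put $x=x_1$ and $B=A[x_2/x,\dots,x_r/x]\subseteq A[1/x]$. Then the natural map to $A[1/x]$ induces an isomorphism
\[
A\Lt_PN_1\simeq B^{\circ\circ}.
\]
\end{proposition}
\begin{proof}
Write $L=A\Lt_PN_1$, which is bounded by Lemma \ref{lem:toric}. Write $x_i=u_i^\sharp$ and $u=u_1$. The elements $[u_i^{1/q}]$ make $W(A^\flat)$ a $P$-algebra. Since $P$ and $P_1$ are $p$-torsion free,
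\[
C:=A^\flat\Lt_PP_1=A^\flat\Lt_{P/p}P_1/p,
\]
and this is a perfect ring by (P5). By Lemma \ref{lem:roots}, $A^\flat\Lt_PN_1$ is the ideal $\fc=(u^\pinf)$ of $C$, and $u$ acts injectively on $\fc$.

\emph{Step 1: $L$ is a submodule of $A[1/x]$.}
As complexes of $W(A^\flat)$-modules, we have $A\dq p\simeq W(A^\flat)\dq(\xi,p)\simeq A^\flat\dq\pi$. Therefore
\[
L\dq(x,p)\simeq\fc\dq(u,\pi)\simeq(\fc/u\fc)\dq\pi,
\]
which has no homology above degree $1$. The homology groups of $L\dq x$ are modules over $A\otimes_PP_1$ killed by $x$. In that ring $x$ divides every $x_i$, so these groups are killed by a power of $p$. If $L\dq x\neq0$ and $m=\sup (L\dq x)$, it follows that
\[
H_{m+1}\bigl(L\dq(x,p)\bigr)=\ker\bigl(p\colon H_m(L\dq x)\to H_m(L\dq x)\bigr)\ne0 .
\]
Hence $\sup(L\dq x)\le0$, so $x$ acts injectively on all homology groups of $L$. But $N_1[1/T_1]=P[1/T_1]$, and so $L[1/x]=A[1/x]$. Thus $L$ is concentrated in degree $0$ and embeds in $A[1/x]$.

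Its image is the $A$-span of the monomials $x_1^{a_1}\cdots x_r^{a_r}$ with $\sum a_j>0$ and $a_2,\dots,a_r\ge0$. Each of these has a power in $xB$. So $L$ is closed under multiplication, and $xB\subseteq L\subseteq B^{\circ\circ}$.

\emph{Step 2: if $z\in A[1/x]$ and $z^p\in L$, then $z\in L$.}
By \eqref{eq:radical}, there is a $q$ with $\varpi\in(x_1^{1/q},\dots,x_r^{1/q})$. Put $t=x^{1/q}$ and $s=u^{1/q}$. Then $\varpi L\subseteq tL$, and hence $pL\subseteq t^pL$. The identifications
\[
L/pL=(A/p)\otimes_PN_1=\fc/\pi\fc
\]
respect multiplication, and they induce
\[
L/tL=\fc/(s,\pi^{1/p})\fc,\qquad L/t^pL=\fc/(s^p,\pi)\fc .
\]
Frobenius is bijective on $\fc$, and carries $(s,\pi^{1/p})\fc$ onto $(s^p,\pi)\fc$. So the $p$-th power map $L/tL\to L/t^pL$ is injective.

Now suppose $z^p\in L$, and choose $m\ge1$ with $t^mz\in L$. Then $(t^mz)^p\in t^pL$, whence $t^mz\in tL$ and $t^{m-1}z\in L$. Repeating this gives $z\in L$.

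Finally, each $z\in B^{\circ\circ}$ satisfies $z^{p^e}\in xB\subseteq L$ for large $e$. So $z\in L$ by Step 2.
\end{proof}

\begin{construction}[The sheaf $\cI_Y$]\label{con:sheaf}
Let $J\subseteq\m$ be admissible, and let $Y=\Bl_J$ be its blow-up. On the chart $\Spec A[J/a]$, for $a\in J$, form $A[J/a]^{\circ\circ}$ with respect to the nonzerodivisor $a$. These modules glue to a quasi-coherent sheaf $\cI_Y$. Its sections are functions on the complement of the exceptional divisor, and there is a natural map $\sqrt J\to H^0(Y,\cI_Y)$.
\end{construction}

Part (c) below is a form of the excision for blow-ups proved in \cite[\S 4]{BS17} for perfect schemes; compare \cite[\S 8]{BS22} in mixed characteristic. We also need the bound in (b).

\begin{proposition}[Cohomology of $\cI_Y$]\label{prop:blowup}
Suppose that an admissible ideal $J\subseteq\m$ has a reduction generated by $r\ge1$ perfect elements, and let $Y=\Bl_J$.
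\begin{enumerate}
\item The scheme $Y$ is separated and is covered by $r$ affine open subsets.
\item Every stalk of $\cI_Y$ has flat dimension at most $r-1$ over $A$.
\item The map $\sqrt J\to\RG(Y,\cI_Y)$ is an isomorphism.
\item We have $\fd_A\sqrt J\le r-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_r$ generate the reduction, with $J^{n+1}=(x_1,\dots,x_r)J^n$. Cancelling the invertible ideal $J^n\cO_Y$ shows that the $x_i$ generate $J\cO_Y$. So the charts $U_i=\Spec A[J/x_i]$ cover $Y$, which proves (a).

The same equation shows that $A[J/x_i]$ is integral over $A[x_1/x_i,\dots,x_r/x_i]$. Proposition \ref{prop:chart} therefore gives $\cI_Y(U_i)=A\Lt_PN_i$. Localizing, we get
\[
\cI_Y\Bigl(\bigcap_{i\in S}U_i\Bigr)=A\Lt_PN_S\qquad(S\ne\emptyset).
\]
These identifications are compatible with restriction, since they are made inside the rings $A[1/\prod_{i\in S}x_i]$. By Lemma \ref{lem:toric}, all these modules have flat dimension at most $r-1$ over $A$. Localizing further proves (b).

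By Lemma \ref{lem:toric} again, the \v Cech complex of $\cI_Y$ is isomorphic to $A\Lt_PN_\emptyset$ in the derived category. The former has no homology in positive degrees, and the latter has none in negative degrees. So $\cI_Y$ has no higher cohomology, and $H^0(Y,\cI_Y)$ is generated by the images of the elements $x_i^{1/q}\in\sqrt J$. An element of $\sqrt J$ mapping to zero is killed by a power of $J$. It is then nilpotent, hence zero by (P1). This proves (c).

Thus $\sqrt J$ has a finite right resolution by modules of flat dimension at most $r-1$, which gives (d).
\end{proof}

\begin{corollary}[Radical ideals]\label{cor:radical}
If $I\subseteq\m$ is admissible and $r\ge\max(1,\ell(I))$, then $\fd_A(A/\sqrt I)\le r$.
\end{corollary}
\begin{proof}
Corollary \ref{cor:reduction} gives an ideal with radical $\sqrt I$ to which Proposition \ref{prop:blowup}(d) applies.
\end{proof}

\section{Flat dimension of torsion modules}\label{sec:proof}

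\subsection{Passing to the Riemann--Zariski space}\label{ss:RZ}

In this subsection, $(A,\m)$ is a local perfectoid ring and $\ell\ge1$ is an integer with $\ell(J)\le\ell$ for all admissible $J\subseteq\m$. We fix an admissible ideal $I\subseteq\m$.

\begin{construction}[The limit of all blow-ups]
The blow-ups $Y=\Bl_J$ of the admissible ideals $J$ with $\sqrt J=\sqrt I$ form a cofiltered system of $A$-schemes, as $\Bl_{JJ'}$ dominates $\Bl_J$ and $\Bl_{J'}$. Let $\cY$ be the limit of their underlying spectral spaces. For $y=(y_Y)\in\cY$, put
\[
O_y=\colim_Y\cO_{Y,y_Y},\qquad \fb_y=\colim_Y\cI_{Y,y_Y}.
\]
Call $\Bl_J$ \emph{good} if $J$ has a reduction generated by $\ell$ perfect elements.
\end{construction}

Good blow-ups are cofinal. Indeed, in the notation of Corollary \ref{cor:reduction}, $J^m$ is a reduction of $J'$. So $J^m$, and hence $J$, becomes invertible on $\Bl_{J'}$.

Part (a) of the next lemma is a standard property of Riemann--Zariski spaces; see \cite[Chapter 0, \S 8.7]{FK}.

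\begin{lemma}[The stalks]\label{lem:stalks}
Let $y\in\cY$, and write $O=O_y$ and $\fb=\fb_y$.
\begin{enumerate}
\item Every $I$-power torsion $O$-module has flat dimension at most $1$ over $O$.
\item The module $\fb$ is a flat ideal of $O$, and $\fb\Lt_O\fb\simeq\fb$.
\item We have $\fd_A\fb\le\ell-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (c) follows from Proposition \ref{prop:blowup}(b) by taking the colimit over good blow-ups.

On one good blow-up, choose a perfect element $x\in\sqrt I$ that defines the exceptional divisor near the image of $y$. On every higher blow-up, $x$ remains a nonzerodivisor near the image of $y$, and its zero set there is the exceptional divisor. Hence $x$ is a nonzerodivisor in the local ring $O$, we have $\sqrt{xO}=\sqrt{IO}$, and $\fb=O^{\circ\circ}$ with respect to $x$.

We claim that a finitely generated ideal $\mathfrak d\subseteq O$ containing a power of $x$ is principal. Up to units, its generators come from a chart $A[J/a]$ containing the image of $y$. Write them as $c_1/a^m,\dots,c_s/a^m$, with $c_i\in A$. The element $a$ is a nonzerodivisor in $O$ and generates $JO$, and $a^e\in\mathfrak d$ for some $e$. Therefore
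\[
a^m\mathfrak d=J'O,\qquad\text{where } J'=(c_1,\dots,c_s)+J^{m+e}.
\]
The blow-up of $JJ'$ belongs to our system, and $J'$ becomes invertible on it. So $J'O$ is principal, and then so is $\mathfrak d$. A generator of $\mathfrak d$ divides a power of $x$, so $\mathfrak d$ is in fact free.

It follows that every ideal containing a power of $x$ is a filtered union of free modules, and is flat. Cyclic $I$-power torsion modules thus have flat dimension at most $1$. Extensions and filtered colimits give (a).

For (b), it suffices to show that $\fb=\bigcup_qx^{1/q}O$, since this union is flat and equal to its square. This is clear if $x$ is a unit, so assume it is not. The union is contained in $\fb$. Conversely, let $z\in O[1/x]$ satisfy $z^n\in xO$. Choose $q>n$ and write $z/x^{1/q}=c/x^e$ with $c\in O$. The ideal $(c,x^e)$ is principal and $O$ is local, so one of $c$ and $x^e$ divides the other. If $x^e=cv$ with $v\in O$, then $x^{1/q}=zv$. This gives $x^{n/q}\in xO$, forcing $x$ to be a unit. Hence $x^e$ divides $c$, that is, $z\in x^{1/q}O$.
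\end{proof}

\begin{theorem}[Tensoring with the radical]\label{thm:almost}
Let $M$ be a bounded $I$-power torsion complex of $A$-modules, and let $N$ be an $A$-module. Then
\[
\sup\bigl(\sqrt I\Lt_AM\Lt_AN\bigr)\le\sup M+2\ell-1 .
\]
\end{theorem}
\begin{proof}
Filtering $M$ by its truncations, we may assume that it is a module in degree $0$. For $y\in\cY$, Lemma \ref{lem:stalks}(b) gives
\[
\fb_y\Lt_AM\Lt_AN\simeq(\fb_y\Lt_AM)\Lt_{O_y}(\fb_y\Lt_AN).
\]
By part (c) of that lemma, both factors on the right have homology only in degrees $0,\dots,\ell-1$. By part (a), the homology modules of the first factor have flat dimension at most $1$ over $O_y$. Hence
\begin{equation}\label{eq:stalk}
\sup\bigl(\fb_y\Lt_AM\Lt_AN\bigr)\le2\ell-1 .
\end{equation}

Fix $n\ge2\ell$. Represent $M\Lt_AN$ by a complex of free modules in nonnegative degrees, and let $F$ be the bounded complex obtained by discarding the terms of degree greater than $n+\ell$. Then $H_b(E\otimes_AF)=H_b(E\Lt_AM\Lt_AN)$ for every module $E$ and every $b<n+\ell$.

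Let $Y$ be a good blow-up. Tensoring the \v Cech complex of $\cI_Y$ with $F$ and using Proposition \ref{prop:blowup}(c), we find that $\RG(Y,\cI_Y\otimes_AF)\simeq\sqrt I\otimes_AF$. So there is a spectral sequence
\[
H^a\bigl(Y,\cH_b(\cI_Y\otimes_AF)\bigr)\ \Longrightarrow\ H_{b-a}\bigl(\sqrt I\otimes_AF\bigr),
\]
functorial in $Y$. The homology sheaves are quasi-coherent, so only $0\le a\le\ell-1$ can occur, by Proposition \ref{prop:blowup}(a). The terms contributing to $H_n$ thus have $2\ell\le b<n+\ell$.

Now take the colimit over good $Y$. Cohomology commutes with cofiltered limits of spectral spaces along spectral maps \cite[Tag 0A37]{Stacks}. The colimit of the $(a,b)$ term is therefore the $a$-th cohomology of a sheaf on $\cY$ whose stalk at $y$ is $H_b(\fb_y\otimes_AF)$. For $2\ell\le b<n+\ell$, this sheaf is zero by \eqref{eq:stalk}. Hence $H_n(\sqrt I\otimes_AF)=0$.
\end{proof}

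\begin{corollary}\label{cor:inject}
Let $M$ be any bounded complex of $A$-modules, let $N$ be an $A$-module, and put $K=M\Lt_AN$. Then the natural map
\[
H_n(\RG_IK)\to H_n\bigl(A/\sqrt I\Lt_AK\bigr)
\]
is injective for $n\ge\sup M+2\ell$.
\end{corollary}
\begin{proof}
Since $A/\sqrt I$ is $I$-power torsion, tensoring $\sqrt I\to A\to A/\sqrt I$ with $\RG_IK$ gives an exact triangle
\[
\sqrt I\Lt_A\RG_IM\Lt_AN\to\RG_IK\to A/\sqrt I\Lt_AK .
\]
Apply Theorem \ref{thm:almost} to $\RG_IM$.
\end{proof}

\subsection{Proof of the main theorem}

We do not assume that the Krull dimension is finite, so we cannot induct on it. Instead we first obtain a weaker bound, and then improve it by examining the top nonzero Tor group.

\begin{lemma}[Classes supported at the closed point]\label{lem:point}
Let $(A,\m)$ and $\ell$ be as in \S\ref{ss:RZ}. Let $M$ and $N$ be $A$-modules, and put $K=M\Lt_AN$. Suppose that $\alpha\in H_n(K)$ is killed by a power of each element of $\m$. Then $\alpha=0$ in each of the following cases:
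\begin{enumerate}
\item $n\ge3\ell$;
\item $n>2\ell$ and $\sup K\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The residue field $k$ is the filtered colimit of the rings $A/\sqrt I$, for admissible $I\subseteq\m$. So $\fd_Ak\le\ell$ by Corollary \ref{cor:radical}, and
\[
k\Lt_AK\simeq(k\Lt_AM)\otimes_k(k\Lt_AN)
\]
has no homology above degree $2\ell$. In both cases $n>2\ell$. Hence $\alpha$ maps to zero in $H_n(A/\sqrt I\Lt_AK)$ for some $I=(a_1,\dots,a_s)\subseteq\m$, where we may take $a_1=p$.

In case (b), $H_n(\RG_IK)$ is the $I$-power torsion submodule of $H_n(K)$, so it contains $\alpha$. Corollary \ref{cor:inject} gives $\alpha=0$.

In case (a), put
\[
I_j=(a_1,\dots,a_j),\qquad M_j=A/\sqrt{I_j}\Lt_AM,\qquad K_j=M_j\Lt_AN,
\]
and let $\alpha_j\in H_n(K_j)$ be the image of $\alpha$. We have $\alpha_s=0$, and $K_0=K$ because $A$ is reduced. Also $\sup M_j\le\ell$ for all $j$, by Corollary \ref{cor:radical}. It suffices to show that $\alpha_j=0$ implies $\alpha_{j-1}=0$.

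As $K_{j-1}$ is $I_{j-1}$-power torsion, $\RG_{I_j}K_{j-1}$ is the fibre of $K_{j-1}\to K_{j-1}[1/a_j]$. A power of $a_j$ kills $\alpha_{j-1}$, so this class lifts to some $\beta\in H_n(\RG_{I_j}K_{j-1})$. The map
\[
H_n(\RG_{I_j}K_{j-1})\to H_n\bigl(A/\sqrt{I_j}\Lt_AK_{j-1}\bigr)
\]
is injective by Corollary \ref{cor:inject}, since $n\ge3\ell$. It sends $\beta$ to the image of $\alpha$ under $K\to A/\sqrt{I_j}\Lt_AK_{j-1}$. This last map factors through $K_j$. So if $\alpha_j=0$, then $\beta=0$, and hence $\alpha_{j-1}=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a ring with bounded $p$-power torsion whose $p$-adic completion is perfectoid. Then $\fd_AM\le2\,\ell_p(A)$ for every $p$-power torsion $A$-module $M$.
\end{theorem}
\begin{proof}
We may assume that $\ell=\ell_p(A)$ is finite. Let $N$ be a module and put $K=M\Lt_AN$. We must show that $\sup K\le2\ell$. We have $K\simeq M\Lt_A\RG_{(p)}N$, and $\RG_{(p)}N$ has $p$-power torsion homology in degrees $0$ and $-1$ only. So we may assume that $N$ is also $p$-power torsion.

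Let $\alpha\in H_n(K)$ be nonzero, and let $\p$ be a prime minimal over its annihilator. Then $p\in\p$. The image of $\alpha$ in $H_n(K_\p)$ is nonzero, and is killed by a power of each element of $\p A_\p$. Let $A'$ be the $p$-adic completion of $A_\p$. By Lemma \ref{lem:complete},
\[
K_\p\simeq M_\p\Lt_{A'}N_\p .
\]
The maximal ideal of $A'$ is $\p A'$, so a power of each of its elements kills $\alpha$.

If $\ell=0$, every proper admissible ideal of $A'$ is nilpotent. As $A'$ is reduced, it is a field, and so $n=0$. If $\ell\ge1$, Lemma \ref{lem:point}(a) applied over $A'$ gives $n<3\ell$. This holds for every nonzero class, so $K$ is bounded. If $K\neq 0$, we now choose $\alpha$ in degree $n=\sup K$, and Lemma \ref{lem:point}(b) gives $n\le2\ell$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:plus}]
We have $\dim_vR^+=d$. For each prime $p$ that is not a unit in $R$, the ring $R^+$ is either perfect of characteristic $p$, or $p$-torsion free with perfectoid completion by (P4). A torsion module is the direct sum of its $p$-primary parts. The first claim thus follows from Theorem \ref{thm:main} and Lemma \ref{lem:valdim}.

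For arbitrary $M$ and $N$, put $K=M\Lt_{R^+}N$. There is an exact triangle
\[
K\to K\otimes\Q\to(M\Lt_\Z\Q/\Z)\Lt_{R^+}N .
\]
The complex $M\Lt_\Z\Q/\Z$ has torsion homology in degrees $0$ and $1$ only. So the last term has no homology above degree $2d+1$. Hence $H_i(K)\to H_i(K)\otimes\Q$ is injective for $i\ge2d+1$, and bijective for $i\ge2d+2$.

Finally, suppose that $\dim(R\otimes\Q)\le1$. Then $R^+\otimes\Q$ is zero or, by the Krull--Akizuki theorem, a filtered union of Dedekind domains or fields. Its weak global dimension is therefore at most $\min(1,d)$. The injectivity just proved gives $\sup K\le2d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perfect}]
The ring $A=R_\perf$ is perfect of valuative dimension $d$, so $\wdim A\le2d$ by Theorem \ref{thm:main} and Lemma \ref{lem:valdim}. If the Frobenius of $R$ is flat, then $R\to A$ is faithfully flat. Since
\[
\Tor_i^R(M,N)\otimes_RA=\Tor_i^A(M\otimes_RA,N\otimes_RA),
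\]
part (a) follows.

For (b) we use a standard countability argument, as in \cite[\S 8]{Asg26}. If $R$ is Noetherian, $A$ is a countable union of Noetherian subrings, so its ideals are countably generated. Every cyclic module thus has a resolution by countably generated free modules. The $2d$-th syzygy is flat and countably presented, and so has projective dimension at most $1$ \cite[Chapitre I, Th\'eor\`eme 3.2]{Lazard}. As global dimension can be computed on cyclic modules, $\gldim A\le2d+1$.
\end{proof}

\begin{example}[Affinoid perfectoid spaces]\label{ex:affinoid}
Let $\Spa(S,S^+)$ be an affinoid perfectoid space over $\Spa(E,E^\circ)$, where $E$ is a perfectoid field of characteristic $0$. Assume that for each point, the residue field of the corresponding valuation ring has transcendence degree at most $d$ over the residue field of $E^\circ$. We claim that $\ell_p(S^+)\le d+1$. Since $S^+$ is a perfectoid ring \cite[Lemma 3.20]{BMS}, every $p$-power torsion $S^+$-module then has flat dimension at most $2d+2$.

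Let $J\subseteq\p S^+_\p$ be admissible. Choose a point $y$ in the closed fibre of $Y=\Bl_J$ whose residue field $k(y)$ has transcendence degree $\ell(J)-1$ over $k(\p)$. The ring $\cO_{Y,y}$ is $p$-torsion free, so it has a local homomorphism to a valuation ring $V$ in which $p\ne0$. After replacing $V$ by $V/\bigcap_np^nV$, this defines a point of $\Spa(S,S^+)$. The map $\cO_{Y,y}\to V$ factors through the valuation ring of that point, because a local equation of the exceptional divisor divides a power of $p$. So $k(y)$ embeds in the residue field of that valuation ring, and $\ell(J)-1\le d$.
\end{example}

\subsection{The bounds are attained}

We glue two perfected affine spaces at a point. As noted in the introduction, the optimality in characteristic $p$ was known to Gabber. The computation of Tor below also works in mixed characteristic.

\begin{example}\label{ex:sharp}
Fix $d\ge1$, and let $B$ be one of the rings
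\[
\F_p[t_1^\pinf,\dots,t_d^\pinf],\qquad \Z[t_1^\pinf,\dots,t_d^\pinf]/(t_1-p).
\]
Put $\n=(t_1^\pinf,\dots,t_d^\pinf)$, $k=B/\n=\F_p$ and $A=B\times_kB$. The ring $A$ is integral over the diagonal copy of $B$, so $\dim_vA=d$. In the first case $A$ is perfect. In the second it is $p$-torsion free, and it decomposes as $B\oplus(\n\times0)$. The $p$-th power maps
\[
B/t_1^{1/p}B\to B/pB\qquad\text{and}\qquad \n/t_1^{1/p}\n\to\n/p\n
\]
are bijections on the monomial bases. So the $p$-adic completion of $A$ is perfectoid by (P4).

Let $B_1$ and $B_2$ be the two copies of $B$, viewed as quotients of $A$, and let $x_i=(t_i,0)\in A$. For each $j$, the rings
\[
B_1/(x_1^\pinf,\dots,x_j^\pinf)\qquad\text{and}\qquad A/(x_1^\pinf,\dots,x_j^\pinf)=B/(t_1^\pinf,\dots,t_j^\pinf)\times_kB
\]
are reduced. For $j=d$ they are $k$ and $B_2$. Applying Lemma \ref{lem:roots} $d$ times gives $B_1\Lt_AB_2\simeq k$.

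Let $M=B_1/(t_1,\dots,t_d)$ and $N=B_2/(t_1,\dots,t_d)$, both of which are killed by $p$. The sequence $t_1,\dots,t_d$ is regular in $B$, so the Koszul complex on the $x_i$ gives an isomorphism of $B_2$-complexes
\begin{equation}\label{eq:koszul}
M\Lt_AB_2\simeq\bigoplus_{i=0}^dk^{\binom di}[i].
\end{equation}
Consequently $\Tor_{2d}^A(M,N)=\Tor_d^{B_2}(k,N)=k$. Hence $\fd_AM=2d$, which completes the proof of Theorem \ref{thm:intro}.

In the first case, $A$ is the perfection of a $d$-dimensional algebra of finite type, and the bound in Corollary \ref{cor:perfect}(b) is attained as well. By \eqref{eq:koszul}, $\Ext_A^{2d+1}(M,B_2)$ contains $\Ext_B^{d+1}(k,B)$. Writing $k=\colim_qB/(t_1^{1/q},\dots,t_d^{1/q})$, we see that the latter group contains
\[
{\varprojlim_q}^1\,\Ext^d_B\bigl(B/(t_1^{1/q},\dots,t_d^{1/q}),B\bigr)={\varprojlim_q}^1\,B/(t_1^{1/q},\dots,t_d^{1/q}).
\]
The transition maps on the right are multiplication by $(t_1\cdots t_d)^{1/q-1/pq}$. The images in $B/(t_1,\dots,t_d)$ are the ideals generated by $(t_1\cdots t_d)^{1-1/q}$, and they decrease strictly. A tower of countable groups that fails the Mittag-Leffler condition has nonzero $\varprojlim^1$ \cite{Gray}. Thus $\gldim A=2d+1$.
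\end{example}

\end{document}
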